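\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Maximal rank of twisted periods]
{Maximal rank and linear independence of twisted periods of cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67; Secondary 11F11, 11F30}
\keywords{Cusp forms, twisted periods, Eichler integrals}

\begin{abstract}
Let $S_k$ be the space of cusp forms of weight $k$ on $\SL_2(\ZZ)$, and
let $d$ be its dimension. We first show that, for every modulus $D$,
the $L$-values twisted modulo $D$ at a fixed point $s$ of the critical
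strip have the largest possible rank $\min(D,d)$ on $S_k$, provided
that $|\re s-k/2|\ge k/24+9$. In particular, in every weight, cusp
forms are determined by the values of their Eichler integrals on
$D^{-1}\ZZ$ if and only if $D\ge d$. We then answer a question of Ni by
giving an explicit weight beyond which the periods twisted by given
Legendre symbols are linearly independent. Finally, for a fixed
character, we prove the independence of families of twisted periods
whose size is proportional to $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_k$ be the space of cusp forms of even weight $k$ on
$\SL_2(\ZZ)$, and let $d=\dim S_k$. A basic problem in the theory of
periods is to decide which $L$-values determine a cusp form, and which
are linearly independent as functionals on $S_k$. For the periods
$$
  r_t(f)=\int_0^{i\infty}f(z)z^t\,dz,\qquad 0\le t\le k-2,
$$
this is well understood. They span the dual space $S_k^*$ by the
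Eichler--Shimura theorem (see \cite{KZ}), and Fukuhara \cite{F}
extracted an explicit basis. Recently Lam \cite{L} and Wang \cite{W}
proved that any $d$ periods with $t<k/2-1$ form a basis.

Much less is known when $f=\sum a_f(n)q^n$ is replaced by its twist
$f_\chi=\sum\chi(n)a_f(n)q^n$. The proofs in \cite{L,W} rest on the
fact that a non-zero cusp form has fewer than $d$ zeros on the ray from
$i$ to $i\infty$, and no such bound is available for $f_\chi$. Ni and
Xue \cite{NX} asked which families of the twisted periods
$r_{t,\chi}(f)=r_t(f_\chi)$ span $S_k^*$, and which are independent.
They proved independence in sufficiently large weight for primitive
characters of odd squarefree conductor, under restrictions on the
indices and parities. When the character varies, they also require the
values $\chi(2)$ to be distinct. Ni \cite{N} obtained spanning families
from quadratic characters of varying prime conductor. The same paper
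asks for an effective number $Y(t,p_1,\ldots,p_\nu)$ such that the
$t$-th periods twisted by the Legendre symbols modulo
$p_1,\ldots,p_\nu$ are independent for all even $k>\max(Y,2t+2)$.
Further related work is surveyed in \cite[Section 1]{W}.

Our main purpose is to answer the spanning and independence questions
exactly for the family of all twists to one modulus $D$. At a fixed
point $s$ there are $D$ additive twists, so their rank is at most
$\min(D,d)$. We prove that equality holds for every $D$ and every $k$,
at all points of the critical strip outside a central band of width
$k/12+18$. Inside this band we still obtain equality when $D\le k/30$
or $D\ge k/10$, except within distance $3\log k$ of the central line.

The method is as follows. The twists modulo $D$ allow us to separate
the $L$-series into residue classes. If the series over the class of
$m\le D$ vanishes, then $a_f(m)$ is expressed through coefficients
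$a_f(n)$ with $n\ge2m$. This makes $a_f(m)$ smaller than its trivial
bound by a factor of about $2^{k/2-\re s}$. On the other hand, the
first $d$ coefficients of a non-zero form cannot all be that small.
Estimates of the latter kind go back to Jenkins and Rouse \cite{JR},
who derived them from an integral formula of Duke and Jenkins
\cite{DJ}. We use the same formula to obtain an estimate whose loss is
only $1.34^d$.

The same estimate, combined with Vandermonde determinants, answers Ni's
question with $Y=\max(24\sum p_i,\,3t+30)$. It also applies when
$\chi$ is fixed and $t$ varies. In that case we do not reach the full
analogue of the theorem of Lam and Wang. We obtain, for instance, about
$2d/3$ independent periods in place of $d$ for all characters of large
prime conductor, the indices being arbitrary in an explicit range.

\section{Definitions and statements of results}

Throughout, $k$ is even and $d=\dim S_k\ge1$. We write
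$e(x)=e^{2\pi ix}$, $q=e(z)$ and $y=\im z$. For a bounded sequence
$b=(b(n))_{n\ge1}$ and $f\in S_k$ we put
$$
  L(f,b,s)=\sum_{n=1}^\infty b(n)a_f(n)n^{-s},\qquad \re s>k/2+1.
$$
If $b$ is periodic, this extends to an entire function of $s$. For a
Dirichlet character $\chi$ and $0\le t\le k-2$ we have
$$
  r_{t,\chi}(f)=\int_0^{i\infty}f_\chi(z)z^t\,dz
  =\frac{t!}{(-2\pi i)^{t+1}}L(f,\chi,t+1).
$$

\begin{defn}
For a positive integer $D$, let $\rho_k(D,s)$ be the dimension of the
subspace of $S_k^*$ formed by the functionals $f\mapsto L(f,b,s)$,
where $b$ runs over all sequences of period $D$.
\end{defn}

Our first theorem determines this dimension.

\begin{thm}\label{thm:rank}
Suppose that $\re s>0$ and $|\re s-k/2|\ge k/24+9$. Then, for every
positive integer $D$,
$$
  \rho_k(D,s)=\min(D,d).
$$
More precisely, if $\re s\ge13k/24+9$, the functionals
$$
  Z_m(f)=\sum_{n\equiv m\ (\mathrm{mod}\ D)}a_f(n)n^{-s},
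  \qquad 1\le m\le\min(D,d),
$$
are linearly independent. They form a basis of $S_k^*$ whenever
$D\ge d$.
\end{thm}

The point $s=k-1$ corresponds to the Eichler integral
$$
  \widetilde f(x)=\sum_{n=1}^\infty a_f(n)n^{1-k}e(nx),
$$
and here no restriction on the weight is needed.

\begin{cor}\label{cor:eichler}
The map $S_k\to\CC^D$, $f\mapsto(\widetilde f(a/D))_{0\le a<D}$, is
injective if and only if $D\ge d$, and surjective if and only if
$D\le d$.
\end{cor}

For multiplicative twists we obtain the following.

\begin{cor}\label{cor:char}
Let $0\le t\le k-2$.
\begin{enumerate}
\item Let $p$ be a prime and $t\ge13k/24+8$. As $\chi$ runs over all
  $p-1$ characters modulo $p$, the periods $r_{t,\chi}$ span a space of
  dimension $\min(p-1,d)$.
\item Let $k\ge12D+4$ and $|t+1-k/2|\ge k/24+9$. As $\chi$ runs over
  all primitive characters of conductor dividing $D$, the periods
  $r_{t,\chi}$ are linearly independent.
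\end{enumerate}
\end{cor}

Part (2) imposes no condition on the factorization of $D$, on the
parity of $\chi$, or on $\chi(2)$.
\medskip

\noindent{\bf Examples.}
\begin{enumerate}
\item Let $k=72$, and let $f_1,\ldots,f_6$ be a basis of $S_{72}$. The
  $6\times6$ determinant $\det[L(f_i,\chi,s)]$, with $\chi$ running
  over the characters modulo $7$, has no zero in the half-plane
  $\re s\ge48$.
\item For $k=18$ the functional equation gives $\rho_{18}(1,9)=0$,
  although $d=1$. Thus the central point has to be excluded from
  Theorem \ref{thm:rank}.
\end{enumerate}
\medskip

Closer to the central line we can still treat all moduli that are not
comparable with $d$.

\begin{thm}\label{thm:middle}
Suppose that $3\log k\le|\re s-k/2|<k/2$. If $D\le k/30$, then
$\rho_k(D,s)=D$. If $D\ge k/10$, then $\rho_k(D,s)=d$.
\end{thm}

We do not determine $\rho_k(D,s)$ in the cases left out by Theorems
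\ref{thm:rank} and \ref{thm:middle}.

We now turn to Ni's question. Corollary \ref{cor:char} already gives an
effective bound, which is linear in the product of the primes. The
product can be replaced by the sum.

\begin{thm}\label{thm:ni}
Let $p_1,\ldots,p_\nu$ be distinct odd primes, let $\chi_i$ be the
Legendre symbol modulo $p_i$, and let $t\ge0$ be an integer. If
$$
  k\ge\max\bigl(24(p_1+\cdots+p_\nu),\ 3t+30\bigr),
$$
then $r_{t,\chi_1},\ldots,r_{t,\chi_\nu}$ are linearly independent on
$S_k$.
\end{thm}

Our last result concerns a single character.

\begin{defn}
For a real number $M$ with $1\le M<d$, we set
$$
  U_k(M)=\frac{1.1M+d/3+6}{\log(d/M)}.
$$
\end{defn}

\begin{thm}\label{thm:fixed}
Let $\chi$ be a primitive character and $1\le M<d$. Suppose that
$\chi(m)\ne0$ for at least $\nu$ positive integers $m\le M$. Then
$r_{t_1,\chi},\ldots,r_{t_\nu,\chi}$ are linearly independent on $S_k$
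for any integers
$$
  0\le t_1<\cdots<t_\nu\le k/2-1-U_k(M).
$$
\end{thm}

\noindent{\bf Remark.} The choice $M=2d/3$ allows all indices up to
$0.28k-16$. For every $\delta>0$, the choice $M=cd$ with a small
$c=c(\delta)>0$ allows all indices up to $(1/2-\delta)k$ once $k$ is
large. These ranges do not depend on $\chi$. For example, if $k=1200$
and $\chi$ has prime conductor at least $67$, then $d=100$, and any
$66$ of the periods $r_{0,\chi},\ldots,r_{329,\chi}$ are independent.

\section{Proof of Theorem \ref{thm:rank} and its corollaries}

We begin by recalling the functional equations. Let $c\ge1$ and
$a\bar a\equiv1\pmod c$. The modularity of $f$ gives
$$
  f\Bigl(\frac{a+iy}{c}\Bigr)
  =\Bigl(\frac iy\Bigr)^kf\Bigl(\frac{-\bar a+i/y}{c}\Bigr).
$$
Hence the function
$\Lambda(f,a/c,s)=(c/2\pi)^s\Gamma(s)\sum a_f(n)e(na/c)n^{-s}$ satisfies
$\Lambda(f,a/c,s)=i^k\Lambda(f,-\bar a/c,k-s)$. The map
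$a/c\mapsto-\bar a/c$ permutes $D^{-1}\ZZ/\ZZ$, so that
\begin{equation}\label{eq:sym}
  \rho_k(D,s)=\rho_k(D,k-s),\qquad 0<\re s<k.
\end{equation}
Summing against a primitive character $\chi$ gives the usual relation
\begin{equation}\label{eq:fe}
  r_{t,\chi}(f)=C_{k,t,\chi}\,L(f,\bar\chi,k-1-t),
\end{equation}
where $C_{k,t,\chi}\ne0$ does not depend on $f$.

Next we set
$$
  \|f\|=\sup_{z}y^{k/2}|f(z)|,\qquad
  w_n=\Bigl(\frac{4\pi en}{k}\Bigr)^{k/2},\qquad
  N_K(f)=\sum_{m=1}^K\frac{|a_f(m)|}{w_m}.
$$
The supremum may be taken over the standard fundamental domain
$\mathcal F$. The maximum of $y^{k/2}e^{-2\pi ny}$ is $1/w_n$, and it is
attained at $y=k/(4\pi n)$. Using the integral formula for $a_f(n)$ at
that height, we obtain the first of the inequalities
\begin{equation}\label{eq:trivial}
  |a_f(n)|\le w_n\|f\|,\qquad
  y^{k/2}\Bigl|\sum_{m=1}^Ka_f(m)q^m\Bigr|\le N_K(f).
\end{equation}
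The second is immediate. The following proposition goes in the opposite
direction. Part (1) follows the method of \cite{DJ,JR}, and part (2) is
a quantitative form of Siegel's classical proof that $S_k$ has finite
dimension.

\begin{prop}\label{prop:head}
For every $f\in S_k$ we have
\begin{enumerate}
\item $\|f\|\le35\cdot1.34^d\,N_d(f)$;
\item $\|f\|\le100\,N_K(f)$, where $K=\lfloor k/10\rfloor$.
\end{enumerate}
\end{prop}

\begin{proof}
The numerical inequalities used in part (1) are collected in Appendix A.
Write $k=12d+\kappa$, where $\kappa=4\alpha+6\beta$ with
$\alpha\in\{0,1,2\}$ and $\beta\in\{0,1\}$. Put
$E=E_4^\alpha E_6^\beta$ and $E'=E_4^{2-\alpha}E_6^{1-\beta}$. Then
$$
  f=\Delta^dE\,P(j)
$$
for a polynomial $P$ of degree less than $d$. Let
$h=\sum_{m\le d}a_f(m)q^m$ and $N=N_d(f)$.

We first estimate $f$ at a point $\tau$ of the arc $|\tau|=1$ in
$\mathcal F$. There $j(\tau)=1728\lambda$ with $0\le\lambda\le1$. Set
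$$
  G=\Delta\cdot(j-j(\tau))=(1-\lambda)E_4^3+\lambda E_6^2,
  \qquad \Omega=\frac{E'}{\Delta^dG}.
$$
For $\im z\ge6/5$, the bounds (A1) give $|G(z)-1|\le1.273^2-1$, and so
$|G(z)|\ge0.37$. Thus $\Omega=q^{-d}+\cdots$ is holomorphic in this
region. Since $q\,dj/dq=-E_4^2E_6/\Delta$, we have
$$
  f\Omega=-\frac{P(j)}{j-j(\tau)}\,q\frac{dj}{dq}.
$$
The constant term of $j^l\,q\,dj/dq$ is $-1$ for $l=-1$ and $0$ for all
other integers $l$. Expanding $1/(j-j(\tau))$ in powers of $1/j$, we see
that the constant term of $f\Omega$ is $P(j(\tau))$. As
$(f-h)\Omega=O(q)$, it follows that
$$
  f(\tau)=\Delta(\tau)^dE(\tau)\int_0^1(h\Omega)(x+6i/5)\,dx.
$$
On the line $\im z=6/5$ we have $|h(z)|\le(6/5)^{-k/2}N$ by
\eqref{eq:trivial}. Moreover, (A1) and (A3) give
$$
  (6/5)^{-\kappa/2}|E(\tau)E'(z)|
  \le\Bigl(\frac{2.09}{1.2^2}\Bigr)^2\frac{3.51}{1.2^3}<4.3.
$$
Using also (A2), we get
$$
  |f(\tau)|\le\frac{4.3}{0.37}
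  \Bigl(\frac{1.111\,|e(\tau)|}{0.001566}\Bigr)^dN
  \le11.7\,(710|e(\tau)|)^dN.
$$
By \eqref{eq:trivial} and (A4) we also have
$$
  |h(\tau)|\le(2/\sqrt3)^7(548|e(\tau)|)^dN\le2.2\,(710|e(\tau)|)^dN.
$$
Since $|q|\ge e^{-2\pi}$ on the arc, we conclude that
\begin{equation}\label{eq:tail}
  |f-h|\le14\,e^{2\pi}\,710^d\,|q|^{d+1}N
\end{equation}
holds there.

The image of $\mathcal F$ in the $q$-plane, with $0$ adjoined, is a
compact region bounded by the image of the arc. The function
$(f-h)/q^{d+1}$ is holomorphic on it. By the maximum principle,
\eqref{eq:tail} therefore holds on all of $\mathcal F$. Now (A4) and
(A5) show that, for $z\in\mathcal F$,
\begin{align*}
  y^{k/2}|f(z)|
  &\le N+14\,(710\,y^6e^{-2\pi y})^d\,y^{\kappa/2}e^{-2\pi(y-1)}N\\
  &\le(1+14\cdot2.33\cdot1.34^d)N.
\end{align*}
This proves (1).

For (2), let $h=\sum_{m\le K}a_f(m)q^m$, $N=N_K(f)$ and
$y_0=5/(2\pi)$. On the line $y=y_0$ we have
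$|f-h|\le y_0^{-k/2}(\|f\|+N)$. The function $f-h$ vanishes at $q=0$ to
order at least $K+1>k/10$. For $y=\mu y_0$ with $\mu\ge1$, the Schwarz
lemma gives
$$
  y^{k/2}|f-h|\le(\mu e^{1-\mu})^{k/2}(\|f\|+N).
$$
On $\mathcal F$ we have $\mu\ge\pi\sqrt3/5$, and then
$(\mu e^{1-\mu})^{k/2}\le(\mu e^{1-\mu})^6<0.98$. Hence
$\|f\|\le N+0.98(\|f\|+N)$, which proves (2).
\end{proof}

Part (1) yields the following criterion for independence.

\begin{lem}\label{lem:crit}
Let $I\subset\{1,\ldots,d\}$. For each $m\in I$ let $g_m$ be a sequence
with $g_m(m)=1$ and $g_m(l)=0$ for $l\in I\setminus\{m\}$. Suppose that
$$
  \varepsilon=\sum_{m\in I}\sum_{n>d}|g_m(n)|\Bigl(\frac nm\Bigr)^{k/2}
$$
satisfies $35\cdot1.34^d\varepsilon<1$. Then the functionals
$\ell_m(f)=\sum_ng_m(n)a_f(n)$, $m\in I$, are linearly independent on
$S_k$.
\end{lem}

\begin{proof}
Let $V$ be the space of forms $f\in S_k$ such that $a_f(n)=0$ for all
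$n\le d$ with $n\notin I$. Then $\dim V\ge|I|$. If $f\in V$ is
annihilated by every $\ell_m$, we have
$$
  a_f(m)=-\sum_{n>d}g_m(n)a_f(n),\qquad m\in I.
$$
Since $w_n/w_m=(n/m)^{k/2}$, it follows from \eqref{eq:trivial} that
$N_d(f)\le\varepsilon\|f\|$. Proposition \ref{prop:head} forces $f=0$.
Thus the map $(\ell_m):V\to\CC^I$ is injective, and therefore also
surjective.
\end{proof}

We will also use the elementary estimate
\begin{equation}\label{eq:sum}
  \sum_{n>K}\min\Bigl(\frac12,\frac Kn\Bigr)^u
  \le K2^{-u}+\int_{2K}^\infty\Bigl(\frac Kx\Bigr)^udx
  =K2^{-u}\Bigl(1+\frac2{u-1}\Bigr),
\end{equation}
valid for positive integers $K$ and $u>1$.

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Clearly $\rho_k(D,s)\le\min(D,d)$. By \eqref{eq:sym} it is enough to
prove the assertion on the $Z_m$. Put $u=\re s-k/2$, so that
$u\ge k/24+9\ge d/2+9$. We apply Lemma \ref{lem:crit} with
$I=\{1,\ldots,\min(D,d)\}$ and
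$$
  g_m(n)=\begin{cases}(m/n)^s,&\text{if }n\equiv m\pmod D,\\
  0,&\text{otherwise}.\end{cases}
$$
Then $\ell_m=m^sZ_m$. An integer $n>d$ is congruent to at most one
$m\in I$. For that $m$ we have $n\ge m+D\ge2m$, and so
$m/n\le\min(1/2,d/n)$. By \eqref{eq:sum},
$\varepsilon\le\frac54d\,2^{-u}$. The maximum of $x(1.34/\sqrt2)^x$ for
$x>0$ is less than $7$. Therefore
$$
  35\cdot1.34^d\varepsilon\le\frac{35\cdot5\cdot7}{4\cdot2^9}<1,
$$
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:eichler} and \ref{cor:char}]
The map in Corollary \ref{cor:eichler} has rank $\rho_k(D,k-1)$. For
$k\ge22$ we have $k-1\ge13k/24+9$, so Theorem \ref{thm:rank} applies.
For $k\le20$ we have $d=1$. The normalized eigenform then has
$\widetilde f(0)\ne0$ by the Euler product, so the rank is $1$.

The characters modulo $p$ span the sequences of period $p$ that vanish
on $p\ZZ$. Hence the periods in Corollary \ref{cor:char}(1) have the
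same span as $Z_1,\ldots,Z_{p-1}$, taken with $D=p$ and $s=t+1$. The
first $\min(p-1,d)$ of these are independent, which proves (1).

In (2) we have $d\ge D$, so $\rho_k(D,t+1)=D$. This means that
$b\mapsto L(\,\cdot\,,b,t+1)$ is injective on sequences of period $D$.
It remains to note that distinct primitive characters are linearly
independent sequences.
\end{proof}

\section{Proof of Theorem \ref{thm:middle}}

By \eqref{eq:sym} we may assume that $u=\re s-k/2$ satisfies
$3\log k\le u<k/2$. This forces $k\ge18$ and $u>8$.

First let $D\ge k/10$, and put $K=\lfloor k/10\rfloor$. Suppose that
$Z_m(f)=0$ for $1\le m\le K$. Then
$$
  a_f(m)=-\sum_{\substack{n>m\\ n\equiv m\ (\mathrm{mod}\ D)}}
  (m/n)^sa_f(n).
$$
Every $n$ occurring here satisfies $n>K$ and $n\ge2m$, and it occurs for
only one $m$. By \eqref{eq:trivial} and \eqref{eq:sum}, we have
$N_K(f)\le\frac43K2^{-u}\|f\|$. Since $2^{-u}\le k^{-2}$, Proposition
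\ref{prop:head}(2) gives $\|f\|\le\frac{40}{3k}\|f\|$. Hence $f=0$, and
$\rho_k(D,s)=d$.

Now let $D\le k/30$. Here we estimate Petersson's formula, as Rankin
\cite{R} did in his study of the non-vanishing of Poincar\'e series. For
a suitably normalized orthogonal basis $\mathcal B$ of $S_k$, the
formula reads (see \cite[Chapter 3]{I})
$$
  (mn)^{(1-k)/2}\sum_{f\in\mathcal B}\overline{a_f(m)}a_f(n)
  =\delta_{m,n}+R(m,n),
$$
where
$$
  R(m,n)=2\pi i^{-k}\sum_{c=1}^\infty\frac{S(m,n;c)}c
  J_{k-1}\Bigl(\frac{4\pi\sqrt{mn}}c\Bigr).
$$
The Kloosterman sum satisfies $|S(m,n;c)|\le c$. Since
$2\le2u-3\le k-1$, the Bessel function satisfies
$$
  |J_{k-1}(x)|\le\min\Bigl(1,\frac{ex}{2(k-1)}\Bigr)^{k-1}
  \le\Bigl(\frac{ex}{2(k-1)}\Bigr)^{2u-3}.
$$
For $m\le k/30$ we have $2\pi em/(k-1)\le e^{-1/2}$, and consequently
$$
  |R(m,n)|\le2\pi\zeta(2)\,e^{3/2-u}(n/m)^{u-3/2}.
$$

Suppose that $b\ne0$ has period $D$ and that $L(f,b,s)=0$ for all $f$.
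Choose $m\le D$ with $|b(m)|$ maximal. Multiplying Petersson's formula
by $b(n)(m/n)^{s-(k-1)/2}$ and summing over $n$, we obtain
$$
  b(m)=-\sum_{n=1}^\infty b(n)(m/n)^{s-(k-1)/2}R(m,n).
$$
It follows that
$$
  1\le2\pi\zeta(2)^2e^{3/2-u}m^2\le77\,k^{-3}(k/30)^2,
$$
which is false. Therefore $\rho_k(D,s)=D$. \qed

\section{Proof of Theorems \ref{thm:ni} and \ref{thm:fixed}}

Both proofs use the following special case of Lemma \ref{lem:crit}.

\begin{lem}\label{lem:M}
Let $1\le M<d$ and $u\ge U_k(M)$. Then $u\ge2$ and $u\ge3M/2$. Moreover,
the condition $35\cdot1.34^d\varepsilon<1$ of Lemma \ref{lem:crit} holds
whenever
\begin{equation}\label{eq:M}
  \sum_{m\in I}|g_m(n)|\Bigl(\frac nm\Bigr)^{k/2}
  \le e^{1.1M}\Bigl(\frac Mn\Bigr)^u\qquad\text{for all }n>d.
\end{equation}
\end{lem}

\begin{proof}
By concavity, $\log x\le x/6+1$ and $\log x\le x/5+0.61$. Taking $x=d/M$
gives $u\ge2$ and $u\ge3M/2$, respectively. If \eqref{eq:M} holds, then
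$$
  \varepsilon\le e^{1.1M}\Bigl(\frac Md\Bigr)^u\frac d{u-1}
  \le d\,e^{-d/3-6}.
$$
The maximum of $x(1.34\,e^{-1/3})^x$ for $x>0$ is less than $10$, and
$350e^{-6}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ni}]
Put $Q=\sum_i(p_i-1)$, $M=d/2$, $s=k-1-t$ and $u=s-k/2$. Since
$d\ge(k-14)/12$, the hypothesis on $k$ gives $M\ge Q$. It also gives
$$
  u\ge k/6+9\ge2d+9\ge U_k(d/2).
$$
By \eqref{eq:fe}, we must show that the functionals
$L(\,\cdot\,,\chi_i,s)$ are independent.

Each $\chi_i$ is a linear combination of the sequences $e(an/p_i)$ with
$1\le a<p_i$, and the $Q$ numbers $e(a/p_i)$ are distinct. By the
Vandermonde determinant, no non-trivial combination of the $\chi_i$
vanishes at all of $n=1,\ldots,Q$. Hence there is a set
$I\subset\{1,\ldots,Q\}$ of size $\nu$ for which the integer
$\det[\chi_i(m)]_{1\le i\le\nu,\ m\in I}$ is non-zero.

For $m\in I$, let $b_m$ be the combination of the $\chi_i$ with
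$b_m(l)=\delta_{l,m}$ for $l\in I$. Cramer's rule and Hadamard's
inequality show that $|b_m(n)|\le\nu^{\nu/2}$ for all $n$. Take
$g_m(n)=b_m(n)(m/n)^s$. The left side of \eqref{eq:M} is then at most
$\nu^{1+\nu/2}(M/n)^u$. Since
$$
  (1+\nu/2)\log\nu\le\nu(\nu+1)\le Q\le M,
$$
the inequality \eqref{eq:M} holds. Thus the $\nu$ functionals $\ell_m$
are independent. They lie in the span of the $L(\,\cdot\,,\chi_i,s)$,
and the theorem follows.
\end{proof}

In the last proof we separate the values of a Dirichlet series at
several integers by means of Vandermonde determinants in the summation
variables. This device was used for a determinant of zeta values by
Fukuhara and Yang \cite{FY}, in whose expansion all terms are positive.
With a character present the terms have varying arguments, so we compare
their sizes instead.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Put $s_i=k-1-t_i$, $s=\min_is_i$ and $u=s-k/2$, so that $u\ge U_k(M)$.
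By \eqref{eq:fe}, we must show that the functionals
$L(\,\cdot\,,\bar\chi,s_i)$ are independent. Choose a set $I$ of $\nu$
positive integers $m\le M$ with $\chi(m)\ne0$. We have
$$
  \det_{1\le i,l\le\nu}\bigl[x_l^{s_i}\bigr]
  =\pm\,(x_1\cdots x_\nu)^s\,\Sigma(x_1,\ldots,x_\nu)
  \prod_{i<l}(x_i-x_l),
$$
where $\Sigma$ is a Schur polynomial. Its coefficients are non-negative,
so for positive arguments it is positive and non-decreasing in each
variable. In particular the determinant does not vanish at the points
$1/l$, $l\in I$. Hence, for each $m\in I$, there is a function
$$
  G_m(x)=\sum_{i=1}^\nu c_{m,i}\,x^{-s_i}
  \quad\text{with}\quad G_m(l)=\delta_{l,m}\quad(l\in I).
$$
By Cramer's rule, $G_m(n)$ is a quotient of two such determinants, in
which the numerator has $1/n$ in place of $1/m$. For $n>d$ this
replacement does not increase $\Sigma$. Therefore
\begin{equation}\label{eq:G}
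  |G_m(n)|\le\Bigl(\frac mn\Bigr)^s
  \prod_{l\in I\setminus\{m\}}\frac{|1/n-1/l|}{|1/m-1/l|}
  \le\Bigl(\frac mn\Bigr)^s\prod_{l\in I\setminus\{m\}}\frac m{|m-l|}.
\end{equation}

Write $v=\lfloor M\rfloor-m$. The factors with $l<m$ in the last product
are at least $1$, so together they are at most
$$
  \frac{m^{m-1}}{(m-1)!}\le e^m\le e^{M-v}.
$$
Each factor with $l>m$ is at most $M/(l-m)$, and $M/(l-m)\ge1$. Together
these factors are therefore at most $M^v/v!$. Finally, $u\ge3M/2$ gives
$(m/M)^u\le e^{-uv/M}\le e^{-3v/2}$.

Now take $g_m(n)=\bar\chi(n)G_m(n)/\bar\chi(m)$. From \eqref{eq:G} we
obtain, for $n>d$,
$$
  \sum_{m\in I}|g_m(n)|\Bigl(\frac nm\Bigr)^{k/2}
  \le\Bigl(\frac Mn\Bigr)^ue^M\sum_{v=0}^\infty\frac{(Me^{-5/2})^v}{v!}
  \le e^{1.1M}\Bigl(\frac Mn\Bigr)^u.
$$
This is \eqref{eq:M}. Thus the span of the $L(\,\cdot\,,\bar\chi,s_i)$
contains the $\nu$ independent functionals $\ell_m$, as required.
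\end{proof}

\section*{Appendix A: Numerical estimates}

Here $E_4$ and $E_6$ have constant term $1$,
$\Delta=q\prod_{n\ge1}(1-q^n)^{24}$ and $j=E_4^3/\Delta$. The proof of
Proposition \ref{prop:head} uses the following inequalities.
\begin{enumerate}
\item[(A1)] For $y\ge6/5$, we have $|E_4-1|\le0.129$ and
  $|E_6-1|\le0.273$.
\item[(A2)] For $y=6/5$, we have $y^6|\Delta|\ge0.001566$.
\item[(A3)] For $y\ge\sqrt3/2$, we have $|E_4|\le2.09$, $|E_6|\le3.51$
  and $|\Delta|\le1.111|q|$.
\item[(A4)] We have $y^6e^{-2\pi y}\le0.00188$ for all $y>0$, and
  $y^6e^{-2\pi y}\ge1/548$ for $\sqrt3/2\le y\le1$.
\item[(A5)] For $y\ge\sqrt3/2$ and $0\le\kappa\le14$, we have
  $y^{\kappa/2}e^{-2\pi(y-1)}\le2.33$.
\end{enumerate}

To check them, note that
$$
  0.0005314<e^{-12\pi/5}<0.0005315,\qquad
  0.004333<e^{-\pi\sqrt3}<0.004334.
$$
For $r=|q|\le0.004334$, the Fourier expansions and the bound
$\sigma_l(n)\le n^{l+1}$ give
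\begin{align*}
  |E_4-1|&\le240\,(r+9r^2+28r^3+300r^4),\\
  |E_6-1|&\le504\,(r+33r^2+244r^3+4200r^4).
\end{align*}
The product formula gives
$$
  1-\frac{24r}{1-r}\le\frac{|\Delta|}r\le\exp\Bigl(\frac{24r}{1-r}\Bigr).
$$
Substitution yields (A1)--(A3).

The function $y^6e^{-2\pi y}$ increases up to $y=3/\pi$ and decreases
afterwards. Its values at $\sqrt3/2$, $3/\pi$ and $1$ are
$0.001828\ldots$, $0.001879\ldots$ and $0.001867\ldots$, which proves
(A4). The expression in (A5) is at most $e^{\pi(2-\sqrt3)}<2.33$ for
$y\le1$, and at most $(7/2\pi)^7e^{2\pi-7}<1.05$ for $y\ge1$.

\end{document}
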